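# The Polynomial Schur Degree of a Superreflexive Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farmer and Johnson proved that a Banach space whose dual has type $p>1$ is $\mathcal P_N$-Schur for $N>p'$. For superreflexive $X$ we replace $p'$ by an index $q(X)\le p'$ that depends only on the spreading models of $X$ itself. This index is the exact threshold for the uniform $\mathcal P_N$-Schur property. The proof rests on a duality between the spreading models of $X$ and of $X^*$. We also settle the endpoint of the Farmer–Johnson theorem: for every $N\ge2$ there is a superreflexive space which is not $\mathcal P_N$-Schur although its dual has type $N'$. Finally, superreflexivity in our theorem cannot be weakened to nontrivial type.

## 1. Introduction

On many Banach spaces, polynomials detect norm convergence of sequences although linear functionals do not. The study of such spaces goes back to Carne, Cole and Gamelin [CCG]. Here we ask what degree the polynomials must have.

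All spaces are complex, $p'$ is the exponent conjugate to $p$, and $\mathcal P_N$ denotes the continuous $N$-homogeneous polynomials on $X$. The space $X$ is *$\mathcal P_N$-Schur* if $\|x_n\|\to0$ whenever $P(x_n)\to0$ for all $P\in\mathcal P_N$. Powers of functionals are polynomials, so it is enough to test normalized weakly null sequences. We call $X$ *uniformly $\mathcal P_N$-Schur* if there is $\delta>0$ such that every normalized weakly null sequence admits $P\in\mathcal P_N$ with $\|P\|\le1$ and $\limsup|P(x_n)|\ge\delta$.

Jaramillo and Prieto [JP] showed that polynomials detect norm convergence in superreflexive spaces. Farmer and Johnson [FJ, Theorem 3.3] obtained the $\mathcal P_N$-Schur property for $N>p'$ whenever weakly null sequences have subsequences with biorthogonal functionals whose spreading model has an upper $p$-estimate. They verified this when $X^*$ has type $p$ [FJ, Theorem 3.5]. By Pisier's theorem [P], this says that a space with nontrivial type and cotype $q$ is $\mathcal P_N$-Schur for $N>q$. Gonzalo and Jaramillo [GJ] developed the connection between polynomials and upper and lower $\ell_p$-estimates. The endpoint $N=p'$ holds if the biorthogonal functionals themselves have an upper $\ell_p$-estimate.

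Cotype concerns all finite subsets of $X$, while the conclusion concerns only weakly null sequences. We use an index adapted to the conclusion. Let $(s_i)$ range over the spreading models generated by normalized weakly null sequences in $X$, and put
$$\lambda_X(k)=\inf\|s_1+\dots+s_k\|,\qquad \rho_X(k)=\sup\|s_1+\dots+s_k\|,\qquad q(X)=\inf_{k\ge2}\frac{\log k}{\log\lambda_X(k)}.$$
These spreading models are suppression unconditional with constant one (see [BeL]). Hence $\lambda_X$ is nondecreasing, and
$$\Big\|\sum_{i\le k} a_is_i\Big\|\le4\max|a_i|\,\Big\|\sum_{i\le k} s_i\Big\|.\tag{1.1}$$
Taking blocks of length $k$ gives $\lambda_X(kl)\ge\lambda_X(k)\lambda_X(l)$. Therefore $q(X)$ is the infimum of those $q$ for which $\inf_kk^{-1/q}\lambda_X(k)>0$. In particular, cotype $q$ implies $q(X)\le q$. The gap can be arbitrarily large: $(\sum_n\ell_r^n)_2$ has $q(X)=2$ and no cotype below $r$.

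Our main result, Theorem 3.1, says that for superreflexive $X$,
$$N>q(X)\ \Longrightarrow\ X\text{ is uniformly }\mathcal P_N\text{-Schur}\ \Longrightarrow\ N\ge q(X).$$
The difficulty is that lower estimates in $X$ give functionals with upper estimates only on a subspace, and Hahn–Banach extensions need not keep those estimates. Section 2 overcomes this. Section 4 shows that the remaining case $N=q(X)$ can go either way, and that the strict inequality in [FJ] is necessary. Section 5 shows that neither superreflexivity nor the uniformity built into $\lambda_X$ can be dropped.

We write $|\cdot|_r$ for the norm of $\ell_r$ on scalar sequences. The letters $c,C$ denote positive constants that may change from line to line. We often use the following known identity (see [AG]), which follows by expanding the associated $N$-linear form.

**Lemma 1.1.** *If $P\in\mathcal P_N$, then $\sum_{i\le k}P(y_i)$ is the average of $P(\sum_{i\le k}\zeta_iy_i)$ over all choices of $N$th roots of unity $\zeta_1,\dots,\zeta_k$.*

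## 2. Duality of Spreading Models

In this section $X$ is superreflexive. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$; limits written $\lim_n$ are taken along $\mathcal U$. Let $W(X)$ be the space of bounded sequences in $X$ whose weak $\mathcal U$-limit is zero. For $x\in W(X)$ and $f\in W(X^*)$ put
$$|x|_k=\lim_{n_1}\cdots\lim_{n_k}\|x_{n_1}+\dots+x_{n_k}\|,\qquad\langle x,f\rangle=\lim_nf_n(x_n).$$

By choosing indices successively from suitable members of $\mathcal U$, we can pass to a common subsequence with the following properties: $x$ and $f$ are weakly null, $f_n(x_n)\to\langle x,f\rangle$, and the iterated limits defining $|x|_k$ and $|f|_k$ are those of spreading models. In particular $|x|_k\ge\lambda_X(k)|x|_1$. Since $\lim_m\lim_nf_m(x_n)=\lim_m\lim_nf_n(x_m)=0$, we also have
$$k|\langle x,f\rangle|\le|x|_k|f|_k.\tag{2.1}$$
The next theorem says that (2.1) can be reversed.

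**Theorem 2.1.** *There is $C=C(X)$ such that for every $k$ and every $f\in W(X^*)$ there is $y\in W(X)$ with*
$$\langle y,f\rangle=|f|_k\qquad\text{and}\qquad|y|_k\le Ck.$$

We need the following result of Pisier [P], whose proof we recall after that of the theorem.

**Lemma 2.2.** *Let $E_1,\dots,E_k$ be commuting contractive projections on a uniformly convex space. Then*
$$Q=\sum_{i=1}^k(I-E_i)\prod_{j\ne i}E_j$$
*has norm at most a constant depending only on the modulus of convexity.*

*Proof of Theorem 2.1.* By Enflo's theorem [E] we may assume that $X$ is uniformly convex. Let $X_k$ be the space of bounded functions $F:\mathbb N^k\to X$ with the seminorm $\lim_{n_1}\cdots\lim_{n_k}\|F(n_1,\dots,n_k)\|$, modulo null functions, and let $X_0=X$. Each $X_k$ is an ultrapower of $X$. It therefore has the same modulus of convexity, and its dual is $(X^*)_k$ (see [H]).

We first construct projections on $X_k$. Given $F$ and $i\le k$, fix $n_1,\dots,n_{i-1}$. The classes $F(n_1,\dots,n_{i-1},m,\cdot)$, $m\in\mathbb N$, form a bounded sequence in the reflexive space $X_{k-i}$. Choose a representative of their weak $\mathcal U$-limit which is bounded by $\sup\|F\|$. Take this as $(E_iF)(n_1,\dots,n_i,\cdot)$ for every $n_i$.

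By weak lower semicontinuity of the norm, $E_i$ is a well-defined contractive linear projection. Its range consists of the classes having a representative independent of $n_i$. Define $E_i'$ on $(X^*)_k$ in the same way. Both $\langle E_iF,G\rangle$ and $\langle F,E_i'G\rangle$ equal the limit over $n_1,\dots,n_{i-1}$ of the pairing of the two weak limits. Thus $E_i'=E_i^*$.

If $F$ has a representative independent of the variables in a set $B$, then $E_iF$ has one independent of the variables in $B\cup\{i\}$. For variables before $i$, make the same choice of representative for all their values. For variables after $i$, note that the classes independent of them form a closed, hence weakly closed, subspace of $X_{k-i}$.

It follows that $E_i$ leaves the range of $E_j$ invariant. The same fact for the adjoints says that $E_i$ leaves the kernel of $E_j$ invariant. So the $E_i$ commute, and Lemma 2.2 gives $\|Q\|\le C_0$ with $C_0$ independent of $k$.

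Now let $G=f_{n_1}+\dots+f_{n_k}\in(X^*)_k$. The projection $E_i^*$ removes the $i$th summand and fixes the others, so $Q^*G=G$. Choose $F\in X_k$ with $\|F\|\le1$ and $\langle F,G\rangle=|f|_k$. The $i$th term of $QF$ depends only on $n_i$ and is annihilated by $E_i$. Hence
$$QF=y^1_{n_1}+\dots+y^k_{n_k},\qquad y^1,\dots,y^k\in W(X).$$
Put $y=y^1+\dots+y^k$. The off-diagonal pairings vanish, so
$$\langle y,f\rangle=\langle QF,G\rangle=\langle F,G\rangle=|f|_k.$$

It remains to estimate $|y|_k$. Applying suitable $E_j$ to $QF$ and renaming variables gives
$$\lim_{n_1}\cdots\lim_{n_l}\|y^{a+1}_{n_1}+\dots+y^{a+l}_{n_l}\|\le C_0\qquad(0\le a<a+l\le k).\tag{2.2}$$
With upper indices read modulo $k$,
$$\sum_{j=1}^ky_{n_j}=\sum_{s=0}^{k-1}\ \sum_{j=1}^ky^{j+s}_{n_j}.$$
Each inner sum splits into at most two sums of the form (2.2). Therefore $|y|_k\le2C_0k$. ∎

*Proof of Lemma 2.2.* Let $R$ be a contractive projection and $\|y\|\le1$. If $\|Ry\|\le\frac12$, then $\|y-Ry\|\le\frac32$. Otherwise $\|y+Ry\|\ge2\|Ry\|>1$, and uniform convexity applies to $y$ and $-Ry$. So $\|I-R\|\le\beta$, where $\frac32\le\beta<2$ depends only on the modulus.

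Put $A=\sum(I-E_j)$. For $r,t\ge0$, the operator
$$e^{-rt}e^{-tA}=e^{-rt}\prod_j\big(e^{-t}I+(1-e^{-t})E_j\big)$$
is a convex combination of contractive projections. It is therefore a contraction within $\beta$ of $I$. Following Kato [K], take $z=r+i\alpha$ with $\alpha\neq0$, and $t=\pi/|\alpha|$. Then
$$(A+z)\int_0^te^{-zs}e^{-sA}\,ds=I+e^{-rt}e^{-tA},$$
whence $\|(A+z)^{-1}\|\le\pi/((2-\beta)|\alpha|)$.

By the resolvent criterion for bounded analytic semigroups [EN, Theorem II.4.6], there are $M$ and $0<\varphi<\pi/2$, depending only on $\beta$, such that $\|e^{-wA}\|\le M$ for $|\arg w|\le\varphi$. Now $e^{-wA}$ is a polynomial in $e^{-w}$ whose linear coefficient is $Q$. With $a=\pi\cot\varphi$ we get
$$\|Q\|=\Big\|\frac1{2\pi}\int_{-\pi}^\pi e^{a+ib}e^{-(a+ib)A}\,db\Big\|\le Me^a.\qquad∎$$

**Corollary 2.3.** *For all $k$ we have $k/2\le\lambda_X(k)\rho_{X^*}(k)\le Ck$.*

*Proof.* If $f$ is normalized and weakly null, Theorem 2.1 gives $|f|_k\le|y|_1\le Ck/\lambda_X(k)$. For the other inequality, let $x$ be normalized and weakly null. Take norming functionals for the $x_n$ and subtract their weak $\mathcal U$-limit. This gives $f\in W(X^*)$ with $|f|_1\le2$ and $\langle x,f\rangle=1$. Now use (2.1). ∎

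## 3. Spreading Models Determine the Degree

**Theorem 3.1.** *Let $X$ be superreflexive and let $N$ be a positive integer.*

(a) *If $N>q(X)$, that is, if $\lambda_X(k)>k^{1/N}$ for a single $k$, then $X$ is uniformly $\mathcal P_N$-Schur.*

(b) *If $X$ is uniformly $\mathcal P_N$-Schur, then $\lambda_X(k)\ge ck^{1/N}$ for all $k$. In particular $N\ge q(X)$.*

Thus, if $q(X)$ is not an integer, $X$ is uniformly $\mathcal P_N$-Schur exactly when $N>q(X)$. Part (b) is an easy argument of the kind used in [GJ]; the substance is (a).

We prove a more precise statement, which applies to one sequence at a time. It expresses the hypothesis of [FJ, Theorem 3.3] without reference to the dual space. For $1<q<\infty$ and $x\in W(X)$, define the seminorm
$$[x]_q=\inf\Big\{\sum_{k=1}^Kk^{-1/q}|x^k|_k:\ K\in\mathbb N,\ x=x^1+\dots+x^K,\ x^k\in W(X)\Big\}.$$

**Proposition 3.2.** *For $X$ superreflexive and $x\in W(X)$, the following are equivalent.*

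(i) $[x]_q>0$.

(ii) *There is $f\in W(X^*)$ with $\langle x,f\rangle\ne0$ and $\sup_kk^{-1/q'}|f|_k<\infty$.*

*Moreover, for each integer $N>q$ there is $P\in\mathcal P_N$ with $\|P\|\le1$ and $\limsup|P(x_n)|\ge c[x]_q^N$, where $c=c(X,q,N)$.*

*Proof.* If (ii) holds, (2.1) gives $|\langle y,f\rangle|\le Ck^{-1/q}|y|_k$ for all $y$ and $k$. Hence $|\langle x,f\rangle|\le C[x]_q$, which proves (i).

Conversely, choose a linear functional on $W(X)$ which is dominated by $[\,\cdot\,]_q$ and takes the value $[x]_q$ at $x$. Since $[\,\cdot\,]_q\le|\cdot|_1$, it extends to the ultrapower $X_1$. So it is given by a bounded sequence $f$ in $X^*$. Subtracting the weak limit, we may assume $f\in W(X^*)$. With $y$ as in Theorem 2.1,
$$|f|_k=\langle y,f\rangle\le k^{-1/q}|y|_k\le Ck^{1/q'}.$$
This proves (ii).

The last assertion follows by the argument of [FJ], with attention to constants. Rescale $f$ so that $|f|_k\le k^{1/q'}$ and $\langle x,f\rangle=\gamma:=[x]_q/C$. Pass to a subsequence and relabel so that:

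- $f_n(x_n)\to\gamma$, and $|f_m(x_n)|\le2^{-\max(m,n)}$ for $m\ne n$;
- $\|\sum_{n\in B}f_n\|\le2|B|^{1/q'}$ whenever $|B|\le2^{\min B}$.

For an arbitrary set $B$ of $k$ indices, treat those below $\log_2k$ separately. This gives
$$\Big\|\sum_{n\in B}f_n\Big\|\le2\log_2k+2k^{1/q'}\le C_qk^{1/q'}.$$
Splitting according to the signs of real and imaginary parts yields $\sum_{n\in B}|f_n(z)|\le4C_qk^{1/q'}\|z\|$ for $z\in X$. So the $k$th largest of the numbers $|f_n(z)|$ is at most $4C_qk^{-1/q}\|z\|$.

Since $N>q$, the series $P(z)=\sum_nf_n(z)^N$ defines a polynomial whose norm is bounded in terms of $q$ and $N$. Finally $P(x_n)\to\gamma^N$, and we normalize $P$. ∎

*Proof of Theorem 3.1.* (a) Choose $q$ with $q(X)<q<N$. Then $\lambda_X(k)\ge ck^{1/q}$, so $k^{-1/q}|y|_k\ge c|y|_1$ for all $y$ and $k$. By the triangle inequality, $[x]_q\ge c$ for every normalized weakly null $x$. Apply Proposition 3.2.

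(b) Let $(x_n)$ be normalized and weakly null, with spreading model $(s_i)$. Along a subsequence, some $P$ with $\|P\|\le1$ satisfies $P(x_n)\to\gamma$, where $|\gamma|\ge\delta$. Lemma 1.1 and (1.1) give $k\delta\le(4\|s_1+\dots+s_k\|)^N$. ∎

The proof of (b) uses $P$ only on the span of the sequence. Polynomials need not extend from subspaces, but we obtain the following substitute.

**Corollary 3.3.** *Let $X$ be superreflexive and $\delta>0$. Suppose that every normalized weakly null sequence has a subsequence whose closed span carries an $N$-homogeneous polynomial $P$ with $\|P\|\le1$ and $|P(x_n)|\ge\delta$ on that subsequence. Then $X$ is uniformly $\mathcal P_{N+1}$-Schur.*

## 4. The Endpoint Fails

The space $\ell_N$ has $q(\ell_N)=N$ and is uniformly $\mathcal P_N$-Schur. The following space has the same function $\lambda_X$ up to constants, and its dual has the same type.

**Theorem 4.1.** *Let $N\ge2$ be an integer and $p=N'$. There is a superreflexive space $X$ such that $X^*$ has type $p$, $q(X)=N$, and $X$ is not $\mathcal P_N$-Schur.*

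We use the coding of Maurey and Rosenthal [MR]. For a nonempty finite set $B\subset\mathbb N$ let
$$u_B(a)=|B|^{-1/N}\sum_{n\in B}a_n,$$
a functional of norm one on $\ell_p$. Fix an injection $\sigma$ from the finite sequences of such sets, including the empty sequence, into the powers of $2$. Call $t=(B_1,\dots,B_j)$ *special* if $B_1<\dots<B_j$ and $|B_i|=\sigma(B_1,\dots,B_{i-1})$ for each $i$. Put $S_t=\sum_iu_{B_i}$. Every infinite set of integers supports special sequences of every length.

Let $\mathcal T_k$ be the set of special sequences of length at most $k$, and renorm $\ell_p$ by
$$\|a\|_{(k)}=\max\Big\{|a|_p,\ \sup_{t\in\mathcal T_k}|S_t(a)|\Big\}.$$
The unit vectors $e_n$ still have norm one. By the type $p$ constant of a space $Y$ we mean the supremum over $n$ of the norms of the maps $(a_i)\mapsto\sum\varepsilon_ia_i$ from $\ell_p^n(Y)$ to $L_p(Y)$.

**Lemma 4.2.** *For $k\ge2$, the type $p$ constant of $\|\cdot\|_{(k)}$ is at most $C\sqrt{\log k}$, where $C=C(N)$.*

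We prove the lemma after the theorem.

*Proof of Theorem 4.1.* For large $k$ put $\theta_k=1/\log\log k\le\frac12$. Let $Y_k$ be the complex interpolation space
$$Y_k=\big[\ell_p,\ (\ell_p,\|\cdot\|_{(k)})\big]_{\theta_k};$$
see [BL]. The type $p$ constant of $\ell_p$ is one. By interpolation, that of $Y_k$ is at most $(C\sqrt{\log k})^{\theta_k}$, which is bounded in $k$. Interpolation also gives
$$|a|_p\le\|a\|_{Y_k},\qquad\|e_n\|_{Y_k}=1,\qquad\|S_t\|_{Y_k^*}\le k^{(1-\theta_k)/N}\quad(t\in\mathcal T_k).$$

Interpolating Clarkson's inequality for $\ell_p$ with the triangle inequality, we get
$$\|(a+b)/2\|^s+\|(a-b)/2\|^s\le1$$
on the unit ball of $Y_k$, where $s=N/(1-\theta_k)\le2N$. So the spaces $Y_k$ have a common modulus of convexity.

Choose $k_j$ with $k_j^{\theta_{k_j}}\ge2^{j^2}$. Let $Y$ be the completion of the finitely supported sequences under
$$\|a\|_Y=\Big(\sum_{j\ge1}2^{-jp}\|a\|_{Y_{k_j}}^p\Big)^{1/p}.$$
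As a subspace of an $\ell_p$-sum of the $Y_{k_j}$, the space $Y$ has type $p$ and is uniformly convex [D]. Put $X=Y^*$, and let $x_n\in X$ be the coordinate functionals. Since $\|e_n\|_Y\le1$ and $\|a\|_Y\ge\frac12|a|_p$,
$$\|x_n\|\ge1,\qquad\Big\|\sum c_nx_n\Big\|\le2|c|_N.\tag{4.1}$$
In particular $(x_n)$ is weakly null. The space $X$ has cotype $N$, being the dual of a space of type $p$. With (4.1), this shows that $\lambda_X(k)$ is of order $k^{1/N}$. Also
$$\|S_t\|_X^N\le2^{jN-j^2}k_j\qquad(t\in\mathcal T_{k_j}).\tag{4.2}$$

We claim that $P(x_n)\to0$ for every $P\in\mathcal P_N$. If $R$ is homogeneous of degree $1\le d<N$, Lemma 1.1 and (4.1) give $|\sum_{n\in B}R(x_n)|\le C|B|^{d/N}$. Hence $R(x_n)\to0$.

Suppose the claim fails. After scaling, $P(x_n)\to1$ along a subsequence. Let $A$ be the symmetric $N$-linear form of $P$. We can choose an infinite set $M$ such that $\operatorname{Re}P(x_n)\ge\frac12$ on $M$ and
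$$\sum|A(x_{n_1},\dots,x_{n_N})|\le1,$$
where the sum runs over all nonconstant tuples in $M^N$. Indeed, when a new largest index $n$ is added to $M$, there are finitely many new terms. Each is the value at $x_n$ of a previously determined homogeneous polynomial of degree between $1$ and $N-1$.

Take a special sequence $t$ of length $k_j$ supported in $M$. Then $S_t=\sum c_nx_n$, with $0\le c_n\le1$ and $\sum c_n^N=k_j$. Consequently
$$\tfrac12k_j-1\le\operatorname{Re}P(S_t)\le\|P\|\,2^{jN-j^2}k_j$$
by (4.2). This is false for large $j$. ∎

*Proof of Lemma 4.2.* Put $\varphi_m(a)=\sup_{|B|=m}|u_B(a)|$. Let $\bar a_m$ be the average of the $m$ largest $|a_n|$. Then $\varphi_m(a)\le m^{1/p}\bar a_m$, and $\bar a_m$ decreases with $m$. By Hardy's inequality and the injectivity of $\sigma$,
$$\sum_{t\in\mathcal T_k}\varphi_{\sigma(t)}(a)^p\le2\sum_m\bar a_m^{\,p}\le C|a|_p^p.\tag{4.3}$$

Let $G=\sum\varepsilon_ia_i$, where $\sum\|a_i\|_{(k)}^p\le1$. Then $\mathbb E|G|_p^p\le1$. By (4.3), the numbers $w_t=(\mathbb E\varphi_{\sigma(t)}(G)^p)^{1/p}$ satisfy $\sum w_t^p\le C$. Let $H$ consist of the empty sequence and those $t\in\mathcal T_k$ with $w_t>k^{-2}$. Then $|H|\le Ck^{2p}$.

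Put $R=\sup_{t\in\mathcal T_k\setminus H}\varphi_{\sigma(t)}(G)$. Kahane's inequality for the seminorms $\varphi_m$ gives
$$\mathbb ER^{2p}\le C\sum_{t\notin H}w_t^{2p}\le Ck^{-2p}.$$

Given a nonempty $t=(B_1,\dots,B_j)\in\mathcal T_k$, let $(B_1,\dots,B_i)$ be its longest proper initial segment in $H$. We bound $|u_{B_{i+1}}(G)|$ by $|G|_p$. For $l>i+1$, the size of $B_l$ is the code of a sequence outside $H$, so $|u_{B_l}(G)|\le R$. Thus
$$\|G\|_{(k)}\le\max_{s\in H}|S_s(G)|+|G|_p+kR.$$
The last two terms have bounded $L_p$ norms. For each $s\in H$ we have $\sum_i|S_s(a_i)|^2\le1$. Khintchine's inequality with exponent $\max(2,\log|H|)$ therefore bounds the $L_p$ norm of the first term by $C\sqrt{\log k}$. ∎

**Remark.** No subsequence of $(e_n)$ has an upper $\ell_p$-estimate in $Y$, since otherwise the sum of its $N$th powers would be a polynomial on $X$ equal to $1$ at infinitely many $x_n$. So type $p$ does not imply the property $(S_p)$ of Knaust and Odell [KO]. In particular, the upper estimate in [FJ, Theorem 3.5] must be read as an estimate for the spreading model, which is what is proved there.

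## 5. Uniformity and Superreflexivity are Needed

Fix $N\ge2$. Our first example shows that the lower estimates in Theorem 3.1(a) must hold with a common constant. The use of norms that behave differently at different scales is in the spirit of [CGG].

**Theorem 5.1.** *There is a superreflexive space $Z$ of type $3/2$ with the following properties.*

(i) *For every $q>2$, each spreading model generated by a normalized weakly null sequence satisfies $\inf_kk^{-1/q}\|s_1+\dots+s_k\|>0$.*

(ii) *$Z$ has a subspace $Z_0$ with a basis $(z_n)$ equivalent to that of $\ell_2$, such that $P(z_n)\to0$ for every $N$-homogeneous polynomial $P$ on $Z$.*

*Proof.* Let $r=4N$. For $j\ge0$ put
$$\nu_j(a)^2=\inf\big\{2^{-j/3}|b|_{3/2}^2+2^{j(1-2/r)}|c|_r^2:\ a=b+c\big\}.$$
Each $\nu_j$ is a quotient norm of $\ell_{3/2}\oplus_2\ell_r$. Write $\mathbf 1_k=e_1+\dots+e_k$. Pairing with $\mathbf 1_k$ shows that, up to absolute constants,
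$$\nu_j(\mathbf 1_k)\approx\min\{2^{-j/6}k^{2/3},\ 2^{j(1/2-1/r)}k^{1/r}\}.\tag{5.1}$$
Real interpolation between $\ell_{3/2}$ and $\ell_r$ [BL, Chapter 5] gives
$$\sum_j\nu_j(a)^2\approx|a|_2^2,\qquad\sum_j2^{-j(1-1/N)}\nu_j(a)^2\approx\|a\|_{\ell_{2N,2}}^2.\tag{5.2}$$

Let $\alpha_1=0$ and $\alpha_i=(8N)^i$ for $i\ge2$. Set $\omega_j=1/i$ for $\alpha_i\le j<\alpha_{i+1}$. Let $Z$ be the completion of the finitely supported pairs $(a,b)$ under
$$\|(a,b)\|^2=\sum_j\big[2^{-j(1-1/N)}\nu_j(a)^2+\nu_j(b-\omega_ja)^2\big].$$
This is a subspace of an $\ell_2$-sum of quotients of $\ell_{3/2}\oplus_2\ell_r$. So $Z$ is uniformly convex and has type $3/2$. Its norm is invariant under simultaneous permutations and rotations of the coordinates of $a$ and $b$, and does not increase under simultaneous restriction. By (5.2), it dominates a multiple of $|a|_{2N}+|b|_{2N}$, and the vectors $z_n=(0,e_n)$ are equivalent to the basis of $\ell_2$. Let $Z_0$ be their closed span.

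For (ii), let $i\geq2$ and $k=k_i=2^{2N\alpha_i}$. Then
$$\|(\mathbf 1_k,i^{-1}\mathbf 1_k)\|^2\le Ck^{1/N}+\sum_{j<\alpha_i}2^jk^{1/(2N)}+\sum_{j\ge\alpha_{i+1}}2^{-j/3}k^{4/3}\le Ck^{1/N}.$$
Given $P$ and a subsequence of the integers, refine the subsequence so that the polynomials $\omega\mapsto P(e_n,\omega e_n)$ converge coefficientwise to a polynomial $g$. Lemma 1.1 gives $|g(1/i)|\le Ck_i^{-1/2}$ for all $i\ge2$. This decays faster than any power of $1/i$, so $g=0$. The coefficient of $\omega^N$ in $g$ is the limit of $P(z_n)$, and (ii) follows.

For (i), let $(a^n,b^n)$ be normalized and weakly null. If $|a^n|_\infty+|b^n|_\infty\to0$, then the $\ell_r$ norms also tend to zero, because $r>2N$. Each component in the $\ell_2$-sum then tends to zero in norm, and a subsequence is equivalent to the basis of $\ell_2$.

Otherwise, along a subsequence there are $m_n\to\infty$ with $(a^n_{m_n},b^n_{m_n})\to(v,w)\ne(0,0)$. Restrict to these coordinates and take $2^j\le k<2^{j+1}$. By (5.1),
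$$\|s_1+\dots+s_k\|\ge\|(v\mathbf 1_k,w\mathbf 1_k)\|\ge c|w-\omega_jv|\sqrt k.$$
For large $k$ the right side is at least $c'\sqrt k/\log\log k$. ∎

The second example shows that Theorem 3.1(a) does not extend to all spaces with type.

**Theorem 5.2.** *There is a space $X$ with nontrivial type and $q(X)\le4$ which is not $\mathcal P_N$-Schur.*

The construction combines Lindenstrauss's method of representing a space as a quotient [L] with the variation norms of Pisier and Xu [PX]. Let $\pi:Z\to V=Z/Z_0$ be the quotient map; $V$ has type $3/2$. Let $V_t$ be the image of the pairs supported in $[1,t]$, with $V_0=\{0\}$.

For an eventually constant sequence $u=(u_t)_{t\ge0}$ with $u_t\in V_t$, put
$$K_l(u)=\sup_{t_0\le\dots\le t_{2^l}}\sum_{i=1}^{2^l}\|u_{t_i}-u_{t_{i-1}}\|,\qquad\|u\|=\Big(\sum_{l\ge0}2^{-3l}K_l(u)^4\Big)^{1/4}.$$
Let $J$ be the completion. The final value $u\mapsto u_\infty$ extends to a contraction from $J$ to $V$. A sequence with a single jump $v$ has norm at most $2\|v\|$.

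**Lemma 5.3.** *The space $J$ has nontrivial type, and $q(J)\le4$.*

**Lemma 5.4.** *If $Y$ is a reflexive subspace of $X$, then $q(X)\le\max\{q(Y),q(X/Y)\}$.*

*Proof of Theorem 5.2.* Let
$$X=\{(z,u)\in Z\oplus_1J:\ \pi z=u_\infty\}.$$
By Lemma 5.3, $X$ has nontrivial type. It contains $Z_0\oplus\{0\}$, and the distance from $(z,u)$ to this subspace lies between $\|u\|$ and $2\|u\|$. So the quotient embeds in $J$, and the two lemmas give $q(X)\le4$.

If $\pi z\in V_t$, put $\iota_tz=(z,u)$, where $u$ has the single jump $\pi z$ at time $t$. The linear maps $\iota_t$ have norm at most $3$, and $\iota_tz_n=(z_n,0)$. Let $P$ be an $N$-homogeneous polynomial on $X$. As in [AB], the formula $\widetilde P(z)=\lim_{t,\mathcal U}P(\iota_tz)$ defines a bounded polynomial on the finitely supported pairs, and hence on $Z$. By Theorem 5.1(ii), $P(z_n,0)=\widetilde P(z_n)\to0$. Since $(z_n,0)$ is not norm null, $X$ is not $\mathcal P_N$-Schur. ∎

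*Proof of Lemma 5.3.* Stopping a sequence does not increase any $K_l$. So the increments form a finite-dimensional decomposition of $J$, and to estimate $\lambda_J$ it suffices to consider a normalized block sequence $(u^n)$ with spreading model $(s_i)$. We may assume that the unit vectors $w^n=(2^{-3l/4}K_l(u^n))_l$ of $\ell_4$ converge coordinatewise to some $w$.

Let $G=u^{n_1}+\dots+u^{n_k}$ with $n_1<\dots<n_k$, and choose $\kappa$ with $2k\le2^\kappa<4k$. Using one block, or concatenating partitions from all the blocks, we get
$$K_l(G)\ge\max_iK_l(u^{n_i}),\qquad K_{l+\kappa}(G)\ge\sum_iK_l(u^{n_i}).$$
The first inequality and a gliding hump give $\|\sum_{i\le k}s_i\|^4\ge k(1-|w|_4^4)$. The second gives $\|\sum_{i\le k}s_i\|\ge(4k)^{-3/4}k|w|_4$. Hence $\lambda_J(k)\ge ck^{1/4}$.

For the type, define $u^{[l]}$ by keeping the current value of $u$ until $u$ has moved from it by more than $2^{-l}K_l(u)$, and then updating. This sequence has fewer than $2^l$ jumps and total variation at most $K_l(u)$. It is uniformly within $2^{-l}K_l(u)$ of $u$. Put $u^{[l]}=0$ for $l<0$.

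Let $u^1,\dots,u^n$ be eventually constant and of norm at most one, and fix $h\ge1$. To estimate $K_l(\sum\varepsilon_iu^i)$, write
$$u^i=(u^i)^{[l-h]}+g^i+\big(u^i-(u^i)^{[l+h]}\big).$$
The first terms contribute at most $\sum_iK_{l-h}(u^i)$, or zero if $l<h$. The last terms contribute at most $2^{1-h}\sum_iK_{l+h}(u^i)$. After weighting and summing over $l$, they contribute together at most $3\cdot2^{-h/4}n$ to the norm.

For the middle terms we have $\sup_t\|g^i_t\|\le2^{h+1-l}K_l(u^i)$, since $K_{l+h}\le2^hK_l$ and $K_l$ increases with $l$. All the $g^i$ are constant on the intervals $I$ of a common partition into at most $n2^{l+h+1}$ intervals. For $g=\sum\varepsilon_ig^i$, Hölder's inequality gives
$$K_l(g)\le2\,(2^{l+1})^{3/4}\Big(\sum_I\|g_I\|^4\Big)^{1/4},$$
where $g_I$ is the value of $g$ on $I$. By the type of $V$ and Kahane's inequality,
$$(\mathbb EK_l(g)^4)^{1/4}\le C2^{5h/4}n^{1/4}\Big(\sum_iK_l(u^i)^{3/2}\Big)^{2/3}.$$
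Weighting, summing over $l$ and using Minkowski's inequality, we arrive at
$$\Big(\mathbb E\Big\|\sum\varepsilon_iu^i\Big\|^4\Big)^{1/4}\le3\cdot2^{-h/4}n+C2^{5h/4}n^{11/12}.$$
Letting $h\to\infty$ slowly makes this $o(n)$. So $J$ does not contain $\ell_1^n$ uniformly, and therefore has nontrivial type [DJT, Chapter 13]. ∎

*Proof of Lemma 5.4.* The argument is modelled on the three-space estimates of [ELP]. Let $q$ exceed the maximum. Choose $m\geq2$ with $\lambda_Y(m)\ge4m^{1/q}$, and put $\eta=1/(4m)$. Take a normalized weakly null sequence in $X$ such that both it and its image in $X/Y$ generate spreading models. Let $\alpha(k)$ and $\beta(k)$ be the norms of the sums of $k$ terms in these models; we allow $\beta=0$.

Suppose $\beta(m^l)<\eta\alpha(m^l)$. The blocks of length $m^l$ are then eventually within $\eta\alpha(m^l)$ of vectors in $Y$. Pass to a subsequence and subtract the weak limit of those vectors. The blocks are now within $2\eta\alpha(m^l)$ of a weakly null sequence in $Y$. Hence
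$$\alpha(m^{l+1})\ge\big((1-2\eta)\lambda_Y(m)-2\eta m\big)\alpha(m^l)\ge m^{1/q}\alpha(m^l).$$

Fix $L$. If the supposition holds for all $l<L$, then $\alpha(m^L)\ge m^{L/q}$. Otherwise let $l<L$ be its first failure. Then
$$\alpha(m^L)\ge\beta(m^L)\ge\lambda_{X/Y}(m^{L-l})\,\eta\,m^{l/q}\ge c\eta\,m^{L/q}.$$
The constants do not depend on the sequence, so $q(X)\le q$. ∎

The space in Theorem 5.2 is not superreflexive when $N>4$. We do not know whether Theorem 3.1(a) holds for all reflexive spaces with nontrivial type.

## References

[AB] R. Aron and P. Berner, *A Hahn–Banach extension theorem for analytic mappings*, Bull. Soc. Math. France 106 (1978), 3–24.

[AG] R. Aron and J. Globevnik, *Analytic functions on $c_0$*, Rev. Mat. Univ. Complut. Madrid 2 (1989), suppl., 27–33.

[BeL] B. Beauzamy and J.-T. Lapresté, *Modèles étalés des espaces de Banach*, Hermann, 1984.

[BL] J. Bergh and J. Löfström, *Interpolation Spaces*, Springer, 1976.

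[CCG] T. Carne, B. Cole and T. Gamelin, *A uniform algebra of analytic functions on a Banach space*, Trans. Amer. Math. Soc. 314 (1989), 639–659.

[CGG] J. Castillo, R. García and R. Gonzalo, *Banach spaces in which all multilinear forms are weakly sequentially continuous*, Studia Math. 136 (1999), 121–145.

[D] M. M. Day, *Some more uniformly convex spaces*, Bull. Amer. Math. Soc. 47 (1941), 504–507.

[DJT] J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*, Cambridge Univ. Press, 1995.

[E] P. Enflo, *Banach spaces which can be given an equivalent uniformly convex norm*, Israel J. Math. 13 (1972), 281–288.

[ELP] P. Enflo, J. Lindenstrauss and G. Pisier, *On the "three space problem"*, Math. Scand. 36 (1975), 199–210.

[EN] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[FJ] J. Farmer and W. B. Johnson, *Polynomial Schur and polynomial Dunford–Pettis properties*, Contemp. Math. 144 (1993), 95–105; arXiv:math/9211210.

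[GJ] R. Gonzalo and J. Jaramillo, *Compact polynomials between Banach spaces*, Proc. Roy. Irish Acad. Sect. A 95 (1995), 213–226.

[H] S. Heinrich, *Ultraproducts in Banach space theory*, J. Reine Angew. Math. 313 (1980), 72–104.

[JP] J. Jaramillo and A. Prieto, *Weak-polynomial convergence on a Banach space*, Proc. Amer. Math. Soc. 118 (1993), 463–468.

[K] T. Kato, *A characterization of holomorphic semigroups*, Proc. Amer. Math. Soc. 25 (1970), 495–498.

[KO] H. Knaust and E. Odell, *Weakly null sequences with upper $\ell_p$-estimates*, Lecture Notes in Math. 1470, Springer, 1991, 85–107.

[L] J. Lindenstrauss, *On James's paper "Separable conjugate spaces"*, Israel J. Math. 9 (1971), 279–284.

[MR] B. Maurey and H. Rosenthal, *Normalized weakly null sequence with no unconditional subsequence*, Studia Math. 61 (1977), 77–98.

[P] G. Pisier, *Holomorphic semi-groups and the geometry of Banach spaces*, Ann. of Math. 115 (1982), 375–392.

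[PX] G. Pisier and Q. Xu, *Random series in the real interpolation spaces between the spaces $v_p$*, Lecture Notes in Math. 1267, Springer, 1987, 185–209.
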